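# Subword complexes of acyclic quivers and multi-cluster categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define multi-cluster complexes for all acyclic quivers. Call an object $T$ of the orbit category $D^b(Q)/\tau^{-k}[1]$ *$k$-rigid* if all composites $T\to\tau T\to\cdots\to\tau^kT$ vanish. If $Q$ has $n$ vertices, we prove that every maximal basic $k$-rigid object has $kn$ indecomposable summands, and that each summand can be exchanged in a unique way. For $k=1$ these are the completion and exchange theorems of cluster-tilting theory. For Dynkin quivers we recover the known multi-cluster complexes, including the complexes of multitriangulations. The results follow from an extension of subword complexes in which the module category of $Q$ replaces a reduced expression of the longest element.

**Keywords.** Subword complexes, multi-cluster complexes, cluster categories, preprojective algebras, noncommutative rank.

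## Introduction

The cluster complexes of S. Fomin and A. Zelevinsky [FZ] generalize the complex of dissections of a convex polygon. A. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov [BMRRT] identified their faces with the rigid objects of a cluster category. This description applies to every acyclic quiver. It rests on two theorems of tilting theory: rigid modules can be completed, by K. Bongartz [Bo], and almost complete tilting modules have one or two complements, by D. Happel and L. Unger [HU].

A different generalization comes from the subword complexes of A. Knutson and E. Miller [KM]. V. Pilaud and M. Pocchiola [PP] and C. Stump [St] used them to encode the $k$-triangulations of a polygon. C. Ceballos, J.-P. Labbé and C. Stump [CLS] then defined the multi-cluster complex of a finite Coxeter group as the subword complex of the word $\mathrm c^k\mathrm w_\circ(\mathrm c)$. Every spherical subword complex of that group is a link in such a complex. The brick polytopes of V. Pilaud and C. Stump [PS] realize the case $k=1$, and polytopality is now known for all double root free spherical subword complexes [BGS, Li].

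For $k\ge2$, these two theories have remained apart. The vertices of a multi-cluster complex are related to Auslander–Reiten quivers in [CLS], but the faces are defined through the longest element $w_\circ$, which only exists in finite type. The obvious intrinsic substitute is to forbid $k+1$ pairwise incompatible vertices. It does not even give a pure complex in general, as observed in [CLS] for type $B_3$.

In this paper, we replace pairwise incompatibility by the nonvanishing of a composite of $k$ morphisms. This provides

- a categorification of the multi-cluster complexes of types $A$, $D$ and $E$,
- multi-cluster complexes for all tame and wild quivers, in which all facets have the same size and all flips exist and are unique,
- a subword complex for every word and every acyclic quiver,
- versions of the theorems of Bongartz and of Happel and Unger for every element of the Weyl group, the classical ones being the case of a Coxeter element.

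Outside Dynkin type, the vertices include regular modules, which can have self-extensions and imaginary dimension vectors. Thus neither the exchange property of Coxeter groups nor the usual approximation sequences apply. We work instead on G. Lusztig's nilpotent varieties. We use his stratification [Lu], the ideals and modules of [BIRS, GLS], and the dimension counts of A. Aizenbud and E. Lapid [AL] for generic extensions. The main new step is that certain generic extensions and kernels have no moduli as quiver representations once the multiplicities are large. We derive this from the theory of noncommutative rank. In finite type, a related link between Demazure crystals and subword complexes appears in work of N. Fujita [Fu].

We indicate along the way what the constructions become in the classical situation $k=1$. We do not settle the polytopality question of [KM]; see Section 7.

## 1. Main results

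This section collects the statements. The proofs are completed in Sections 4 to 6.

### 1.1. Main definitions

Let $Q$ be an acyclic quiver with vertices $1,\dots,n$, numbered so that every arrow $j\to i$ has $i<j$. Let $W$ be its Weyl group and let $\mathrm c=s_1\cdots s_n$. Let $H$ be the path algebra of $Q$ over an algebraically closed field $K$. Let $\mathcal D$ be the bounded derived category of finite-dimensional $H$-modules, with Auslander–Reiten translation $\tau$.

For $k\ge1$, the *multi-cluster category* is the orbit category
$$\mathcal C_k=\mathcal D/F,\qquad F=\tau^{-k}[1].$$
An object $T$ of $\mathcal C_k$ is *$k$-rigid* if every composite of $k$ morphisms
$$T\longrightarrow\tau T\longrightarrow\cdots\longrightarrow\tau^kT$$
in $\mathcal C_k$ is zero. We identify a finite set of isomorphism classes of indecomposable objects with its direct sum. The $k$-rigid sets form a simplicial complex $\Delta^k(Q)$, the *multi-cluster complex of $Q$*.

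### 1.2. Completions and flips

**Theorem 1.1.** *For every acyclic quiver $Q$ and every $k\ge1$, each face of $\Delta^k(Q)$ is contained in a facet, and all facets have $kn$ elements. Each face with $kn-1$ elements is contained in exactly two facets.*

**Theorem 1.2.** *If $Q$ is a Dynkin quiver, then $\Delta^k(Q)$ is isomorphic to the multi-cluster complex $\mathcal{SC}(\mathrm c^k\mathrm w_\circ(\mathrm c))$ of [CLS].*

### 1.3. Subword complexes of a quiver

Let $\Pi\supseteq H$ be the preprojective algebra of $Q$. A *lift* of an $H$-module $M$ is a $\Pi$-module whose restriction to $H$ is isomorphic to $M$. We identify the letter $s_i$ with the vertex $i$. For a word $\mathrm q=q_1\cdots q_\ell$, set
$$I_{\mathrm q}=I_{q_1}\cdots I_{q_\ell},\qquad\text{where } I_i=\Pi(1-e_i)\Pi .$$
We call $M$ *$\mathrm q$-admissible* if $I_{\mathrm q}$ annihilates all lifts of all powers $M^r$. This only depends on the set of indecomposable summands of $M$, and it passes to subsets.

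The *subword complex* $\mathcal{SC}_Q(\mathrm q)$ has as faces the sets $J\sqcup T$, where $J$ is a set of positions in $\mathrm q$ and $T$ is a $(\mathrm q\smallsetminus J)$-admissible set of indecomposable $H$-modules. The faces with $J=\varnothing$ form its *positive part* $\mathcal{SC}^+_Q(\mathrm q)$.

**Theorem 1.3.** *Let $\mathrm q$ be any word of length $\ell$. Each face of $\mathcal{SC}_Q(\mathrm q)$ is contained in a facet, and all facets have $\ell$ elements. Each face with $\ell-1$ elements is contained in exactly two facets.*

We will see that $\mathcal{SC}_Q(\mathrm c^k)\cong\Delta^k(Q)$, and that $\mathcal{SC}_Q(\mathrm q)\cong\mathcal{SC}(\mathrm q\,\mathrm w_\circ(\mathrm c))$ in Dynkin type. Theorem 1.3 relies on the next two statements. The first attaches a Demazure product to a module.

**Theorem 1.4.** *Let $M$ be admissible for some word. There is a unique element $\delta(M)\in W$ such that, for every word $\mathrm q$, the module $M$ is $\mathrm q$-admissible if and only if $\mathrm q$ contains a reduced expression of $\delta(M)$.*

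**Theorem 1.5.** *Let $\mathrm q$ be a reduced expression of $w\in W$, of length $\ell$.*

1. *The cone over $\mathcal{SC}_Q^+(\mathrm q)$ admits an injective piecewise linear map to $\mathbb R^\ell$.*
2. *Each face of $\mathcal{SC}_Q^+(\mathrm q)$ is contained in a facet, and all facets have $\ell$ elements.*
3. *A face $T$ with $\ell-1$ elements lies in exactly two facets if $\delta(T)=w$, and in exactly one otherwise.*

**The classical situation 1** (Tilting modules). In $\mathcal C_1$ we have $\tau=[1]$, so $1$-rigid means rigid. A module $M$ is $\mathrm c$-admissible if and only if $\operatorname{Ext}^1_H(M,M)=0$. Then $\delta(M)$ is the product of the letters of $\mathrm c$ in the support of $M$. For $\mathrm q=\mathrm c$, Theorem 1.5(2) is Bongartz completion. Part (3) says that an almost complete tilting module has two complements if it is sincere, and one otherwise.

## 2. Background on words, quivers and ranks

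### 2.1. Words and subword complexes

For a dimension vector $d=\sum d_i\alpha_i$, set
$$\mathsf g(d)=\sum_i d_i^2,\qquad \mathsf e(d)=\sum_{j\to i}d_jd_i .$$
The group $W$ preserves the symmetric bilinear form with $(d,d)=2\mathsf g(d)-2\mathsf e(d)$. It also acts on the weight lattice of the corresponding Kac–Moody algebra. We write $\omega_i$ for the fundamental weights. Their sum $\rho$ has trivial stabilizer.

The *Demazure product* $\delta(\mathrm q)$ is obtained by multiplying the letters of $\mathrm q$ from left to right, skipping those which would decrease the length. It is the Bruhat maximum among the products of subwords of $\mathrm q$.

**Lemma 2.1** ([KM, Lemma 3.5]). *Let a word of length $\ell(v)+1$ contain a reduced expression of $v$. The number of its letters whose deletion leaves a reduced expression of $v$ is one if the word is reduced. Otherwise this number is two, and the Demazure product of the word is $v$.*

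If $W$ is finite, $\mathcal{SC}(\mathrm q)$ is the complex of sets of positions whose complement has Demazure product $w_\circ$. It is a simplicial sphere when $\delta(\mathrm q)=w_\circ$ [KM]. The word $\mathrm w_\circ(\mathrm c)$ is the lexicographically first reduced expression of $w_\circ$ in $\mathrm c^\infty$.

### 2.2. Derived categories and preprojective algebras

We refer to [Ha] for derived categories. Every indecomposable object of $\mathcal D$ is a shift of a module, and $\tau[1]$ is a Serre functor. Let $P_i=He_i$, and let $\mathcal D^{\le0}$ consist of the complexes without cohomology in positive degrees. Then $\tau^{-1}\mathcal D^{\le0}\subseteq\mathcal D^{\le0}$, and the indecomposables of $\mathcal D^{\le0}$ outside $\tau^{-1}\mathcal D^{\le0}$ are the $P_i$. Morphisms in $\mathcal C_k$ are given by $\bigoplus_r\operatorname{Hom}_{\mathcal D}(X,F^rY)$.

The algebra $\Pi$ is obtained from $H$ by adding a reversed arrow $a^*$ for each arrow $a$, with the relation $\sum_a(aa^*-a^*a)=0$. We grade it by the number of reversed arrows. It is the tensor algebra over $\Pi_0=H$ of the bimodule $\Pi_1$, and
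$$H^0(\tau^{-j}Z)\cong\Pi_j\otimes_HH^0(Z)\qquad(Z\in\mathcal D^{\le0},\ j\ge0),\tag{2.1}$$
naturally in $Z$; see [Ri, CB2].

Modules are finite-dimensional left modules unless stated otherwise, and $S_i$ is the simple module at vertex $i$. We write $\hom$, $\operatorname{end}$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}_\Pi$, $\operatorname{End}_\Pi$ and $\operatorname{Ext}^1_\Pi$. By W. Crawley-Boevey's formula [CB3, Lemma 1],
$$\operatorname{ext}(X,Y)=\hom(X,Y)+\hom(Y,X)-(\underline{\dim}\,X,\underline{\dim}\,Y).\tag{2.2}$$
In particular, $\operatorname{ext}$ is symmetric. A $\Pi$-module $U$ is *rigid* if $\operatorname{ext}(U,U)=0$.

### 2.3. Varieties of modules

Let $\operatorname{rep}(d)$ be the variety of $\Pi$-modules on the graded space $K^d$. For an $H$-module $M$ of dimension vector $d$, the lifts of $M$ form a subset $C_M\subseteq\operatorname{rep}(d)$. It is the conormal bundle of the orbit of $M$, so it is irreducible of dimension $\mathsf e(d)$ [Lu].

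Let $X_1,X_2$ be $\Pi$-modules of dimension vectors $d_1,d_2$, and let $d=d_1+d_2$. The block triangular module structures with submodule $X_1$ and quotient $X_2$ form a vector space of *cocycles*. Its dimension is $\operatorname{ext}(X_2,X_1)-\hom(X_2,X_1)+d_1\cdot d_2$.

An exact sequence $0\to X_1\to X\to X_2\to0$ with $X\in\operatorname{rep}(d)$ consists of an exact sequence of graded spaces and a cocycle. The former depends on $\mathsf g(d)-d_1\cdot d_2$ parameters. By (2.2), these exact sequences form a variety of dimension
$$\mathsf e(d)-\mathsf e(d_1)+\mathsf g(d_1)+\hom(X_1,X_2)+\operatorname{end}(X_2)-\tfrac12\operatorname{ext}(X_2,X_2).\tag{2.3}$$
Suppose that $X_1$ varies in an irreducible variety on which $\hom(X_1,X_2)$ is constant. Then the cocycles form a vector bundle, so the whole family of exact sequences is irreducible.

### 2.4. Noncommutative rank

Let $L_0,\dots,L_u:B\to C$ be linear maps between finite-dimensional spaces, with linear span $\mathcal L$. For a tuple $Y$ of $N\times N$ matrices, consider the *pencil*
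$$L(Y)=L_0\otimes1+\sum_{j\ge1}L_j\otimes Y_j:\ B\otimes K^N\longrightarrow C\otimes K^N .$$

**Theorem 2.2** ([FR, IQS]; see also [DM, Sections 1–2]). *Let $\kappa$ be the maximum of $\dim B'-\dim\mathcal LB'$ over all subspaces $B'\subseteq B$. There is $N_0$ such that, for all $N\ge N_0$, the minimal dimension of $\ker L(Y)$ is $\kappa N$.*

For $N\ge N_0$, let $\mathcal K_N$ be the set of pairs $(Y,z)$ with $\dim\ker L(Y)=\kappa N$ and $z\in\ker L(Y)$. It is a vector bundle over an open subset of an affine space, hence irreducible. The *support* of $z$ is the smallest subspace $B'\subseteq B$ with $z\in B'\otimes K^N$. Tensors with the same support form a single $\mathrm{GL}_N$-orbit.

**Lemma 2.3.** *There is a subspace $B_0\subseteq B$ such that, for all large $N$, a general point of $\mathcal K_N$ has support $B_0$. For such $N$ and any $r\ge1$, the general support for the direct sum of $r$ copies of the pencil, in size $rN$, is $B_0^r$.*

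*Proof.* The direct sum of a point of $\mathcal K_N$ and a point of $\mathcal K_{N'}$ lies in $\mathcal K_{N+N'}$, and its support is the sum of their supports. So the set of all supports has a largest element $B_0$. Adding a point with $z=0$ shows that $B_0$ occurs for all large $N$. Having support $B_0$ is a maximal rank condition on $z$, and is therefore open.

For $r$ copies of the pencil, all supports lie in $B_0^r$. This support is attained by placing $r$ copies of one point along the diagonal. ∎

## 3. Strings and extremal modules

The statements of this section are essentially known; see [Lu, KS] for Section 3.1 and [Sa, BIRS, GLS, BK] for the rest. We include short proofs in the form that we need.

### 3.1. Definition

Fix a word $\mathrm q=q_1\cdots q_\ell$. For a $\Pi$-module $X$, the submodule $I_iX$ is the smallest one whose quotient is a power of $S_i$. Note that $I_i^2=I_i$.

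**Definition 3.1.** Set $X_\ell=X$ and $X_{t-1}=I_{q_t}X_t$. If $X_0=I_{\mathrm q}X$ is zero, the *string* of $X$ is
$$\mathsf a(X)=\big(\dim X_t/X_{t-1}\big)_{1\le t\le\ell}\in\mathbb N^\ell .$$

The string is additive on direct sums. It determines the dimension vector $d$.

**Lemma 3.2.** *The set $\Lambda(a)\subseteq\operatorname{rep}(d)$ of modules with string $a$ is either empty or irreducible of dimension $\mathsf e(d)$.*

*Proof.* We use induction on $\ell$, and set $i=q_\ell$. The modules of $\Lambda(a)$ are exactly the middle terms of the sequences
$$0\to X'\to X\to S_i^{a_\ell}\to0$$
in which $X'$ has string $(a_1,\dots,a_{\ell-1})$ and $\hom(X',S_i)=0$. The last condition is open, and it forces the image of $X'$ to be $I_iX$.

Let $d'$ be the dimension vector of $X'$. By induction and (2.3), these sequences form an irreducible variety of dimension $\mathsf e(d)+\mathsf g(d')+a_\ell^2$, if there are any. Those with a given middle term differ by changes of bases in the two end terms, which have $\mathsf g(d')+a_\ell^2$ parameters. ∎

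### 3.2. Extremal modules

Let $\Pi^\vee$ be the graded dual of $\Pi$ with respect to path length. It is a bimodule, in general infinite-dimensional. As a left module, it is the direct sum of the graded duals $E_i$ of the $e_i\Pi$. For $\lambda=\sum\lambda_i\omega_i$ with $\lambda_i\in\mathbb N$, set $E_\lambda=\bigoplus E_i^{\lambda_i}$.

For nilpotent $X$ we have $\operatorname{Hom}_\Pi(X,E_i)\cong(e_iX)^*$. Thus $\operatorname{Hom}_\Pi(-,E_\lambda)$ is exact on nilpotent modules, and every nilpotent module embeds in a power of $E_\rho=\Pi^\vee$.

Let $U\subseteq E_\lambda$ be a finite-dimensional submodule of dimension vector $d$. Its *weight* is $\lambda-d$. Its *defect* is
$$2\sum_i\lambda_id_i-(d,d)=\operatorname{ext}(U,U)+2\big(\hom(U,E_\lambda)-\operatorname{end}(U)\big)\ge0,\tag{3.1}$$
where the equality is (2.2). We call $U$ *extremal* if its defect is zero. Extremal modules are rigid. Finally, set $U^{+i}=\{x\in E_\lambda\mid I_ix\subseteq U\}$.

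**Lemma 3.3.** *Let $U\subseteq E_\lambda$ be extremal of weight $\mu$, and let $p=\lambda_i-(d,\alpha_i)$.*

1. *If $p\ge0$, then $I_iU=U$. Moreover $U^{+i}$ is extremal of weight $s_i\mu$, and $I_iU^{+i}=U$.*
2. *If $p\le0$, then $U^{+i}=U$. Moreover $I_iU$ is extremal of weight $s_i\mu$, and $(I_iU)^{+i}=U$.*
3. *We have $\operatorname{ext}(U^{+i},S_i)=0$.*
4. *The module $U$ is the only extremal submodule of $E_\lambda$ of weight $\mu$.*

*Proof.* For every finite-dimensional submodule $U$, there is an exact sequence
$$0\to\operatorname{Hom}(S_i,U)\to\operatorname{Hom}(S_i,E_\lambda)\to U^{+i}/U\to\operatorname{Ext}^1(S_i,U)\to0 .$$
Applied to $U^{+i}$, it gives (3), because $(U^{+i})^{+i}=U^{+i}$. Together with (2.2), it also gives
$$\dim U^{+i}/U-\dim U/I_iU=p .$$

A submodule of dimension vector $d+s\alpha_i$ has defect $2sp-2s^2$. Taking $s=\pm1$, we see that $U^{+i}\ne U$ forces $p\ge1$, and that $I_iU\ne U$ forces $p\le-1$. Taking $s=p$ then gives the extremality and the weights in (1) and (2). The remaining identities follow from $I_iU\subseteq I_iU^{+i}\subseteq U$ and $U\subseteq(I_iU)^{+i}\subseteq U^{+i}$.

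For (4), suppose that $U\neq0$ and choose $i$ with $I_iU\ne U$. Then $p<0$, and we conclude by (2) and induction on the dimension. ∎

For a word $\mathrm q$, set $V_\lambda(\mathrm q)=\{x\in E_\lambda\mid I_{\mathrm q}x=0\}$. This module is obtained from $0$ by applying the operations $+q_1,\dots,+q_\ell$ in this order. By Lemma 3.3, it is extremal of weight $\delta(\mathrm q)^{-1}\lambda$. If $\mathrm q$ is reduced, then every step falls under case (1). We abbreviate $V_\rho(\mathrm q)$ to $V(\mathrm q)$. This is the dual of $\Pi/I_{\mathrm q}$, so its annihilator is $I_{\mathrm q}$.

**Corollary 3.4.** *We have $I_{\mathrm q}=I_{\mathrm q'}$ if and only if $\delta(\mathrm q)=\delta(\mathrm q')$. In Dynkin type, $I_{\mathrm q}=0$ if and only if $\delta(\mathrm q)=w_\circ$.*

*Proof.* The first statement follows from Lemma 3.3(4). If $\delta(\mathrm q)=w_\circ$, then $V(\mathrm q)$ is stable under all operations $+i$, so it equals $\Pi^\vee$. ∎

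### 3.3. Translating strings

Suppose now that $\mathrm q$ is reduced. As in [GLS], we attach to each position $t$ the rigid module
$$V_t=V_{\omega_{q_t}}(q_t\cdots q_\ell).$$

**Lemma 3.5.**

1. *The strings $b_t=\mathsf a(V_t)$ form a basis of $\mathbb Z^\ell$.*
2. *Let $0\to X\to E\to V_t^r\to0$ be exact, with $I_{\mathrm q}X=0$. Then $I_{\mathrm q}E=0$ and $\mathsf a(E)=\mathsf a(X)+rb_t$.*
3. *Each $V_t$ is a quotient of a power of $V(\mathrm q)$.*

*Proof.* By Lemma 3.3(1), the $j$th term of the filtration of $V_t$ is $V_{\omega_{q_t}}(q_t\cdots q_j)$ for $j\ge t$, and is zero for $j<t$. The first nonzero entry of $b_t$ is therefore a $1$ in position $t$. This proves (1).

Consider an exact sequence $0\to X\to E\to U\to0$ with $\operatorname{ext}(U,S_i)=0$. It remains exact under $\operatorname{Hom}(-,S_i)$, so $0\to I_iX\to I_iE\to I_iU\to0$ is exact. By Lemma 3.3(3), this applies successively with $i=q_\ell,\dots,q_1$ to the sequence in (2). This proves (2).

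For (3), apply Section 3.2 to right modules, which is possible since $\Pi\cong\Pi^{\mathrm{op}}$. As a right submodule of $\Pi^\vee$, the space $V(\mathrm q)$ is built from the reversed word. Hence $V(\mathrm q)I_{q_1}=V(q_2\cdots q_\ell)$. Right multiplications are morphisms of left modules, so $V(q_2\cdots q_\ell)$ is a quotient of a power of $V(\mathrm q)$. By iteration, so is $V(q_t\cdots q_\ell)$, which has $V_t$ as a direct summand. ∎

## 4. String vectors of admissible modules

### 4.1. Definition and basic properties

Let $M$ be a $\mathrm q$-admissible $H$-module. For a lift $X$ of $M$, we have
$$\dim X/X_{t-1}=\hom\big(X,V(q_t\cdots q_\ell)\big).\tag{4.1}$$
The string is thus constant on a dense open subset of $C_M$. We denote its value there by $\mathsf a(M)$.

**Lemma 4.1.** *The sets $C_M$ and $\Lambda(\mathsf a(M))$ have the same closure. In particular, a $\mathrm q$-admissible module $M$ is determined up to isomorphism by $\mathsf a(M)$.*

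*Proof.* Both sets are irreducible of dimension $\mathsf e(d)$, and the second contains a dense subset of the first. If $\mathsf a(M)=\mathsf a(M')$, then $C_M$ and $C_{M'}$ are dense constructible subsets of the same variety, so they meet. ∎

The following argument is close to the computations of asymptotic generic Hom spaces in [CB1, Hu].

**Proposition 4.2.** *For each $\mathrm q$-admissible module $M$, there is a vector $\hat{\mathsf a}(M)$ such that $\mathsf a(M^N)=N\hat{\mathsf a}(M)$ for all large $N$. This vector determines $M$. If $\{M_1,\dots,M_s\}$ is a $\mathrm q$-admissible set, then $m\mapsto\hat{\mathsf a}(\bigoplus M_p^{m_p})$ extends to a continuous map on $\mathbb R_{\ge0}^s$ which is linear on each cone of a finite rational subdivision.*

*Proof.* By (4.1), it suffices to study the generic value of $\hom(X,V)$ for a fixed $\Pi$-module $V$.

Once the arrows of $Q$ act on $M$, the preprojective relation is linear in the reversed arrows. Let $\Theta$ be its space of solutions. For $M^N=M\otimes K^N$, the space of solutions is $\Theta\otimes\operatorname{Mat}_N(K)$. For the lift $X$ given by $\theta\in\Theta$, the space $\operatorname{Hom}_\Pi(X,V)$ is the kernel of the map
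$$g\longmapsto\big(a^*g-g\,\theta_{a^*}\big)_a\tag{4.2}$$
defined on $B=\operatorname{Hom}_H(M,V)$. For lifts of $M^N$, this is a pencil as in Section 2.4, up to transposing the matrices $Y_j$. By Theorem 2.2, the generic value of $\hom(X,V)$ is $\kappa N$ for large $N$. So $\hat{\mathsf a}(M)$ exists, and it determines $M$ by Lemma 4.1.

Now let $M=\bigoplus M_p\otimes K^{m_p}$. Then
$$B=\bigoplus_pB_p\otimes(K^{m_p})^*,\qquad\Theta=\bigoplus_{p,p'}\Theta_{pp'}\otimes\operatorname{Hom}(K^{m_p},K^{m_{p'}}),$$
where $B_p$ and $\Theta_{pp'}$ do not depend on $m$. The function $\dim B'-\dim\mathcal LB'$ is supermodular, so it has a largest maximizer. This maximizer is invariant under $\prod\mathrm{GL}_{m_p}$, and hence has the form $\bigoplus B_p'\otimes(K^{m_p})^*$. Therefore
$$\kappa=\max_{(B'_p)}\ \sum_pm_p\Big(\dim B_p'-\dim\big(L_0B'_p+\textstyle\sum_{p'}B'_{p'}\Theta_{pp'}\big)\Big).$$
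The formula also holds when some $m_p$ vanish, since one may then take $B'_p=0$. It expresses $\kappa$ as the maximum of finitely many integral linear forms in $m$. ∎

We call $\hat{\mathsf a}(M)$ the *string vector* of $M$.

### 4.2. Generic extensions and kernels

In the next lemma, saying that a general module arises from a general lift means the following: every dense open set of lifts, stable under base change, gives rise to a dense set of such modules. The dimension counts are adapted from [AL, Theorem 3.1 and Proposition 5.1]. The additional point is that the underlying $H$-modules are constant.

**Lemma 4.3.** *Let $M$ be an $H$-module and $U$ a $\Pi$-module.*

1. *Suppose that $U$ is rigid. There are an $H$-module $M^+$ and an integer $\nu$ such that, for all large $N$ and all $r\ge1$, a general lift $E$ of $(M^{N-\nu}\oplus M^+)^r$ fits in an exact sequence $0\to X\to E\to U^r\to0$, with $X$ a general lift of $M^{rN}$.*
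2. *Suppose that a general lift of $M^N$ maps onto $U$ for all large $N$. Suppose also that, whenever $f$ maps a lift $X$ of a power of $M$ onto a power of $U$, all morphisms $\ker f\to U$ extend to $X$. Then $U$ is rigid. Moreover, there are $M^-$ and $\nu$ such that, for all large $N$ and all $r\ge1$, a general lift of $(M^{N-\nu}\oplus M^-)^r$ is the kernel of a surjection from a general lift of $M^{rN}$ onto $U^r$.*

*Proof.* (1) Let $X$ be a lift of $M\otimes K^N$. A cocycle is a tensor $z\in B\otimes K^N$, where $B$ is the sum of the spaces $\operatorname{Hom}_K(e_jU,e_iM)$ over all arrows and reversed arrows $j\to i$. The cocycle condition is linear in $z$ and affine in the reversed arrows of $X$, so it is given by a pencil.

By Lemma 2.3, a general cocycle has a fixed support $B_0$. Fix a basis $\xi_1,\dots,\xi_\nu$ of $B_0$. After a base change in $K^N$, we have $z=(\xi_1,\dots,\xi_\nu,0,\dots,0)$. As an $H$-module, the extension is therefore $M^{N-\nu}\oplus M^+$, where $M^+$ is the extension of $U$ by $M^\nu$ given by the components of $(\xi_1,\dots,\xi_\nu)$ on the arrows of $Q$. By the second part of Lemma 2.3, replacing $(N,U)$ by $(rN,U^r)$ replaces this module by its $r$th power.

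It remains to prove density. Let $d_1$ and $d$ be the dimension vectors of $X$ and $E$, and let $h$ be the generic value of $\hom(X,U^r)$. By (2.3), the exact sequences with $X$ general form an irreducible variety of dimension
$$\mathsf e(d)+\mathsf g(d_1)+h+\operatorname{end}(U^r).$$
Such a sequence with given middle term $E$ consists of a submodule of $E$, a basis of it, and an isomorphism of the quotient with $U^r$. At each of these submodules, the tangent space of the quiver Grassmannian of $E$ is $\operatorname{Hom}_\Pi(X,U^r)$. So these sequences depend on at most $h+\mathsf g(d_1)+\operatorname{end}(U^r)$ parameters. The general middle terms thus form a set of dimension at least $\mathsf e(d)$. This set is dense among the lifts of $(M^{N-\nu}\oplus M^+)^r$.

(2) Apply Lemma 2.3 to the pencil (4.2) with $V=U$. A general morphism $f:X\to U$ is surjective. After a base change in $K^N$, it equals $(g_1,\dots,g_\nu,0,\dots,0)$ for fixed $g_j\in\operatorname{Hom}_H(M,U)$. As an $H$-module, its kernel is $M^{N-\nu}\oplus M^-$, where $M^-$ is the kernel of $(g_1,\dots,g_\nu)$. Replacing $(N,U)$ by $(rN,U^r)$ again gives the $r$th power.

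Let $d$ and $d_1$ be the dimension vectors of $X$ and of $X_1=\ker f$, and let $h$ be the generic value of $\hom(X,U^r)$. The general pairs $(X,f)$, together with a basis of $\ker f$, depend on $\mathsf e(d)+h+\mathsf g(d_1)$ parameters. By hypothesis, $\hom(X_1,U^r)=h-\operatorname{end}(U^r)$. So by (2.3), those with a given kernel $X_1$ depend on at most
$$\mathsf e(d)-\mathsf e(d_1)+\mathsf g(d_1)+h-\tfrac12\operatorname{ext}(U^r,U^r)$$
parameters. The kernels thus form a set of dimension at least $\mathsf e(d_1)+\frac12\operatorname{ext}(U^r,U^r)$. They are all lifts of one $H$-module, and these lifts form an irreducible variety of dimension $\mathsf e(d_1)$. Hence $U$ is rigid and the kernels are dense. ∎

### 4.3. The Demazure product of a module

Let $\operatorname{Ann}(M)\subseteq\Pi$ be the common annihilator of all lifts of all powers of $M$. Let $U(M)\subseteq E_\rho$ be the sum of the images of all morphisms from these lifts to $E_\rho$.

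**Proposition 4.4.** *If $M$ is $\mathrm q$-admissible, then there is a subword $\mathrm q'$ of $\mathrm q$ such that $U(M)=V(\mathrm q')$ and $\operatorname{Ann}(M)=I_{\mathrm q'}$. For each $s\geq 1$ and all large $N$, a general lift of $M^N$ maps onto $U(M)^s$.*

*Proof.* The module $U=U(M)$ lies in $V(\mathrm q)$, so it is finite-dimensional. Hence, for all large $N$, some lift of $M^N$ maps onto $U^s$. For every lift $X$ of $M^N$, we have $\operatorname{Hom}(X,U)=\operatorname{Hom}(X,E_\rho)$, which has dimension $\dim X$. The morphisms to $U^s$ therefore form a vector bundle over $C_{M^N}$. Surjectivity is an open condition, so a general lift maps onto $U^s$.

A morphism from a submodule of $X$ to $U$ extends to a morphism $X\to E_\rho$, whose image lies in $U$. So $U$ is rigid by Lemma 4.3(2). Since $U$ is a quotient of a lift, every morphism $U\to E_\rho$ has its image in $U$. Thus $U$ is extremal by (3.1).

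Consider the filtration $(U_t)$ of Definition 3.1, which ends with $U_0=0$. By Lemma 3.3, all $U_t$ are extremal, and $U_t=U_{t-1}^{+q_t}$ whenever $U_t\ne U_{t-1}$. So $U=V(\mathrm q')$, where $\mathrm q'$ consists of the letters at these positions $t$. Finally, every lift embeds in a power of $U$, and $U$ is a quotient of a lift. Hence $\operatorname{Ann}(M)$ is the annihilator $I_{\mathrm q'}$ of $U$. ∎

*Proof of Theorem 1.4.* Set $\delta(M)=\delta(\mathrm q')$. By Corollary 3.4, this element is determined by $\operatorname{Ann}(M)$. By Proposition 4.4, every word for which $M$ is admissible contains a reduced expression of it. Conversely, if $\mathrm q$ contains a reduced expression $\mathrm v$ of $\delta(M)$, then $I_{\mathrm q}\subseteq I_{\mathrm v}=\operatorname{Ann}(M)$. Uniqueness follows from the antisymmetry of the Bruhat order. ∎

### 4.4. Translations of admissible modules

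**Proposition 4.5.** *Let $\mathrm q$ be a reduced expression of $w$, let $M$ be $\mathrm q$-admissible, and let $t$ be a position. There are a module $M^+$ and an integer $\nu$ such that $M\oplus M^+$ is $\mathrm q$-admissible and, for all large $N$,*
$$\hat{\mathsf a}(M^{N-\nu}\oplus M^+)=N\hat{\mathsf a}(M)+b_t .$$
*If $\delta(M)=w$, then the same holds with some module $M^-$ and with $-b_t$ in place of $b_t$.*

*Proof.* Apply Lemma 4.3(1) with $U=V_t$. By Lemma 3.5(2), a general lift of $(M^{N-\nu}\oplus M^+)^r$ is annihilated by $I_{\mathrm q}$ and has string $\mathsf a(M^{rN})+rb_t$. Being annihilated is a closed condition, so it holds for all lifts. Since $r$ is arbitrary, $M\oplus M^+$ is admissible. The formula follows by taking $r$ large.

If $\delta(M)=w$, then $U(M)=V(\mathrm q)$. By Proposition 4.4 and Lemma 3.5(3), a general lift of $M^N$ maps onto $V_t$ for all large $N$. The second hypothesis of Lemma 4.3(2) holds because $V_t$ is rigid. We conclude as before. ∎

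**The classical situation 2** (Universal extensions). For $\mathrm q=\mathrm c$, the string vector is the dimension vector, and the $V_t$ are the indecomposable injective $H$-modules. Proposition 4.5 then reduces to universal extensions and kernels of approximations, from which the dual Bongartz completion and the complements of a sincere module are usually built.

## 5. Completions and flips

### 5.1. The positive part

*Proof of Theorem 1.5.* For a face $T$, let $\sigma_T=\mathbb R_{\ge0}^T$. By Proposition 4.2, string vectors define a rational piecewise linear map $\hat{\mathsf a}$ from the union of the cones $\sigma_T$ to $\mathbb R^\ell$. It is injective on rational points, and hence injective. This proves (1), and shows that all faces have at most $\ell$ elements.

Let $T$ be a face with $|T|<\ell$. Call an indecomposable module $X\notin T$ a *complement* if $T\cup\{X\}$ is a face. Fix finitely many complements, possibly none. Choose an integer point $m$ in the interior of $\sigma_T$ which avoids all cones of dimension less than $|T|$ in the subdivisions of $\sigma_T$ and of the corresponding cones $\sigma_{T\cup\{X\}}$. Then $\hat{\mathsf a}$ is linear near $m$ on each of these cones. Let $M$ be the module with multiplicities $m$.

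Choose a nonzero linear form $\varphi$ on $\mathbb R^\ell$ such that $\varphi\circ\hat{\mathsf a}$ vanishes near $m$ on $\sigma_T$. By Lemma 3.5(1), there is a position $t$ with $\varphi(b_t)\ne0$. For $M^+$ as in Proposition 4.5, we get
$$\varphi\big(\hat{\mathsf a}(M^{N-\nu}\oplus M^+)\big)=\varphi(b_t)\ne0 .$$
The multiplicities of $M^{N-\nu}\oplus M^+$, divided by $N$, tend to $m$. Hence $M^+$ has a summand outside $T$, and $T$ has a complement. This proves (2).

Now let $|T|=\ell-1$. Near $m$ on $\sigma_{T\cup\{X\}}$, the function $\varphi\circ\hat{\mathsf a}$ equals a constant $c_X$ times the multiplicity of $X$. By injectivity, $c_X\ne0$, and the image of this neighborhood is a half-neighborhood of $\hat{\mathsf a}(M)$ bounded by $\ker\varphi$. Again by injectivity, distinct complements give constants of opposite signs. Since our finite set of complements was arbitrary, there are at most two. From now on, we choose $m$ with respect to all of them.

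Suppose that $\delta(T)=w$. Then Proposition 4.5 gives modules $M^+$ and $M^-$, each with exactly one indecomposable summand outside $T$ up to isomorphism. The corresponding values of $\varphi\circ\hat{\mathsf a}$ are $\varphi(b_t)$ and $-\varphi(b_t)$. These have opposite signs, so the two complements are distinct.

Conversely, suppose that there are two complements. Then the image of $\hat{\mathsf a}$ contains a neighborhood of $\hat{\mathsf a}(M)$. Let $b$ be the string of $V(\mathrm q)$. After clearing denominators and taking large multiples, we find an admissible module $M'$ and integers $N,s\ge1$ with
$$\mathsf a(M')+sb=\mathsf a(M^N).$$
For a general lift $X'$ of $M'$, the module $X'\oplus V(\mathrm q)^s$ has string $\mathsf a(M^N)$. By Lemma 4.1, it lies in the closure of $C_{M^N}$, so it is annihilated by $\operatorname{Ann}(M)$. Thus $\operatorname{Ann}(M)\subseteq I_{\mathrm q}$. Equality holds since $M$ is admissible, and so $\delta(T)=w$. ∎

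### 5.2. Arbitrary words

*Proof of Theorem 1.3.* Let $J\sqcup T$ be a face, and let $v=\delta(T)$. By Theorem 1.4, the word $\mathrm q\smallsetminus J$ contains a reduced expression $\mathrm v$ of $v$, and $T$ is $\mathrm v$-admissible. By Theorem 1.5,
$$|T|\le\ell(v)\le\ell-|J| .$$
If the first inequality is strict, we can enlarge $T$ inside $\mathcal{SC}^+_Q(\mathrm v)$. If the second is strict, we can enlarge $J$ by a position outside $\mathrm v$. This proves the first statement.

If $|J|+|T|=\ell-1$, there are three cases.

- We have $|T|=\ell(v)-1$ and $\mathrm q\smallsetminus J=\mathrm v$. No position can be added. Exactly two modules can be added, by Theorem 1.5(3).
- We have $|T|=\ell(v)$, and $\mathrm q\smallsetminus J$ is reduced of length $\ell(v)+1$. Exactly one position can be added, by Lemma 2.1. Exactly one module can be added, by Theorem 1.5(3).
- We have $|T|=\ell(v)$, and $\mathrm q\smallsetminus J$ is not reduced. By Lemma 2.1, exactly two positions can be added, and $\delta(\mathrm q\smallsetminus J)=v$. Then $I_{\mathrm q\smallsetminus J}=I_{\mathrm v}$, so no module can be added.

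In each case, the face lies in exactly two facets. ∎

## 6. Multi-cluster complexes revisited

### 6.1. A fundamental domain

The subcategories
$$\cdots\supseteq\tau^k\mathcal D^{\le0}\supseteq\mathcal D^{\le0}\supseteq F\tau^k\mathcal D^{\le0}\supseteq F\mathcal D^{\le0}\supseteq\cdots$$
cut the indecomposables of $\mathcal D$ into *layers*, which we number by $\mathbb Z$ from left to right. Layer $0$, between $\tau^k\mathcal D^{\le0}$ and $\mathcal D^{\le0}$, consists of the objects
$$Y_{j,i}=\tau^{k+1-j}P_i\qquad(1\le j\le k,\ 1\le i\le n).$$
Layer $1$ consists of the modules, since $F\tau^k=[1]$. The functor $F$ raises layers by two. So layers $0$ and $1$ form a set $\mathcal F$ of representatives for the indecomposables of $\mathcal C_k$. We identify $Y_{j,i}$ with the position of $s_i$ in the $j$th copy of $\mathrm c$ in $\mathrm c^k$.

Call a sequence $(Z_0,\dots,Z_k)$ of indecomposables of $\mathcal D$ a *chain* if some composite $Z_0\to\tau Z_1\to\cdots\to\tau^kZ_k$ is nonzero. Layers weakly increase along a chain. Indeed, each subcategory above is stable under $\tau^{-1}$ and has no nonzero morphism to an indecomposable outside it.

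**Lemma 6.1.** *A finite subset of $\mathcal F$ is $k$-rigid if and only if there is no chain whose terms all belong to it.*

*Proof.* By the definition of morphisms in $\mathcal C_k$, the subset fails to be $k$-rigid exactly when some chain consists of $F$-translates of its elements. We must move such a chain into $\mathcal F$.

By Serre duality, a nonzero composite $Z_0\to\tau^kZ_k$ stays nonzero when followed by a suitable morphism $\tau^kZ_k\to\tau Z_0[1]=\tau^{k+1}FZ_0$. Hence the *rotation* $(Z_1,\dots,Z_k,FZ_0)$ is also a chain.

Apply a power of $F$ so that $Z_0$ lies in layer $-2$ or $-1$. Then all $Z_r$ lie in layers at most $1$, by comparison with $FZ_0$. Rotate as long as the first term lies in a negative layer. After at most $k+1$ rotations, all terms lie in $\mathcal F$. ∎

### 6.2. Multi-cluster complexes as subword complexes

**Proposition 6.2.** *Under the identification above, $\Delta^k(Q)=\mathcal{SC}_Q(\mathrm c^k)$.*

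*Proof.* Let $J$ be a set of positions, and let $J_j\subseteq\{1,\dots,n\}$ be its part in the $j$th copy of $\mathrm c$. Let $T$ be a finite set of indecomposable modules. We first compute $I_{\mathrm c^k\smallsetminus J}$.

By our numbering of the vertices, a module is annihilated by $I_{\mathrm c\smallsetminus J_j}$ if and only if it vanishes at $J_j$ and all reversed arrows act as zero. Therefore
$$I_{\mathrm c\smallsetminus J_j}=\Pi G_j=G_j\Pi,\qquad\text{where } G_j=\Pi_1+\sum_{i\in J_j}He_iH .$$
So $I_{\mathrm c^k\smallsetminus J}=\Pi G_1\cdots G_k$. Expanding the product, this ideal is generated by $\Pi_k$ and by the spaces
$$\Pi_{j_1-1}\,e_{i_1}\,\Pi_{j_2-j_1-1}\,e_{i_2}\cdots e_{i_p}\,\Pi_{k-j_p},\tag{6.1}$$
where $(j_1,i_1),\dots,(j_p,i_p)\in J$ and $j_1<\dots<j_p$. We regard $\Pi_k$ as the case $p=0$.

On the other hand, a chain in $J\sqcup T$ starts with $p\ge0$ objects $Y_{j_r,i_r}$ and continues with modules. After applying $\tau^{-k}$, its composite takes the form
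$$\tau^{1-j_1}P_{i_1}\to\cdots\to\tau^{p-j_p}P_{i_p}\to\tau^{p-k}T\to\cdots\to\tau^{-1}T\to T .\tag{6.2}$$
We have $\operatorname{Hom}(P_i,\tau^aP_{i'})=0$ for $a>0$. So $j_1<\dots<j_p$, and in particular $p\le k$.

All objects in (6.2) lie in $\mathcal D^{\le0}$, and the last one is a module. So the composite is nonzero if and only if it is nonzero on $H^0$. By (2.1), its morphisms are given by

- elements $x_r\in e_{i_r}\Pi_{j_{r+1}-j_r-1}e_{i_{r+1}}$, for $1\le r<p$,
- an element $y\in e_{i_p}\Pi_{k-j_p}\otimes_HT$,
- morphisms $f_1,\dots,f_{k-p}:\Pi_1\otimes_HT\to T$.

The image of the composite on $H^0$ is obtained by applying $f_1,\dots,f_{k-p}$ successively to
$$\Pi_{j_1-1}\,x_1\cdots x_{p-1}\,y\ \subseteq\ \Pi_{k-p}\otimes_HT .$$
For $p=0$, they are applied to all of $\Pi_k\otimes_HT$.

A lift of $T^N$ is given by a morphism $\theta:\Pi_1\otimes_HT^N\to T^N$. If the space (6.1) acts nontrivially on it, then expanding $\theta$ into blocks gives a nonzero composite (6.2). Conversely, given a nonzero composite, take $N=k-p+1$ and let $\theta$ have the $f_r$ as its only nonzero blocks, just below the diagonal. Then (6.1) acts nontrivially on this lift.

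Thus $J\sqcup T$ contains no chain if and only if $T$ is $(\mathrm c^k\smallsetminus J)$-admissible. We conclude by Lemma 6.1. ∎

Theorem 1.1 now follows from Theorem 1.3 with $\mathrm q=\mathrm c^k$.

### 6.3. Dynkin quivers

Let $Q$ be a Dynkin quiver. Send the $j$th occurrence of $s_i$ in $\mathrm c^k\mathrm w_\circ(\mathrm c)$ to $\tau^{k+1-j}P_i$. This identifies the positions of the word with $\mathcal F$, and the word lists $\mathcal F$ in an order compatible with the Auslander–Reiten quiver; see [Bé] and [CLS, Section 8].

*Proof of Theorem 1.2.* Let $T\subseteq\mathcal F$, and let $\mathrm u$ be the complementary subword. We first show that $T$ is not $k$-rigid if $\delta(\mathrm u)\ne w_\circ$.

By Corollary 3.4, we have $I_{\mathrm u}\ne0$. By the definition of this ideal, there is a path $\pi$ in the double quiver, nonzero in $\Pi$, with the following property. Reading $\mathrm u$ from right to left, one can assign to each letter a vertex of $\pi$ different from that letter, moving weakly forward along $\pi$.

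Place a walker at the start of $\pi$, and read $\mathrm c^k\mathrm w_\circ(\mathrm c)$ from right to left. Whenever we read a letter of $\mathrm u$ equal to the current vertex of the walker, the walker advances by one arrow. It never overtakes the assignment above, so it traverses an initial segment $\pi'$ of $\pi$. This segment is nonzero in $\Pi$.

When the walker is at vertex $i$, attach to it the object $Z$ at the rightmost unread occurrence of $s_i$, or $Z=\tau^{k+1}P_i$ if there is none. Initially, $Z$ is an injective module $R$. The object only changes when its position is read, in one of two ways.

- If $Z\in T$, the walker stays, and $Z$ is replaced by $\tau Z$.
- Otherwise the walker moves to a neighbor $i'$, and $Z$ is replaced by its immediate predecessor in the $\tau$-orbit of $P_{i'}$. By (2.1), the arrow just traversed gives a morphism from this predecessor to $Z$.

Let $Z_1,\dots,Z_p\in T$ be the objects at which the walker stays, and let $i$ be its final vertex. Then $\pi'$ corresponds to a nonzero composite
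$$\tau^{k+1-p}P_i\to\tau^{1-p}Z_p\to\cdots\to\tau^{-1}Z_2\to Z_1\to R .$$
An indecomposable of $\mathcal D$ with a nonzero morphism to an injective module is itself a module. Hence $p\ge k+1$. So $(Z_{k+1},\dots,Z_1)$ is a chain, and $T$ is not $k$-rigid.

We have shown that $\Delta^k(Q)$ is a subcomplex of the sphere $\mathcal{SC}(\mathrm c^k\mathrm w_\circ(\mathrm c))$, whose facets have $kn$ elements. By Theorem 1.1, the facets of $\Delta^k(Q)$ form a nonempty set of facets of this sphere which is closed under flips. The flip graph of the sphere is connected, so the two complexes coincide. ∎

**Corollary 6.3.** *For a Dynkin quiver and any word $\mathrm q$, we have $\mathcal{SC}_Q(\mathrm q)\cong\mathcal{SC}(\mathrm q\,\mathrm w_\circ(\mathrm c))$.*

*Proof.* Embed $\mathrm q$ as a subword of some $\mathrm c^k$, and take the link of the other positions of $\mathrm c^k$ on both sides of Theorem 1.2. ∎

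### 6.4. Two examples of infinite type

**Example 6.4** (The Kronecker quiver). Every regular module $R$ satisfies $R\cong\tau R$, so it is not $k$-rigid. The other indecomposables of $\mathcal C_k$ form a sequence $(Z_a)_{a\in\mathbb Z}$ with $\tau Z_a=Z_{a-2}$. A power of $\tau$ moves any finite set of them to preprojective modules, between which nonzero morphisms are injective. So a set of indices is a face if and only if it contains no $k+1$ integers at pairwise distance at least $2$. The facets are the unions of $k$ disjoint pairs $\{a,a+1\}$. This is Gale's evenness condition for a cyclic polytope of dimension $2k$ with vertex set $\mathbb Z$.

**Example 6.5** (Vertices with self-extensions). The quiver with arrows $3\to2\to1$ and $3\to1$ has a tube of rank two. Let $R$ be a module of regular length $l$ in this tube. Every morphism $R\to\tau R$ kills the regular socle of $R$, and one of them has exactly this kernel. Hence $R$ is $k$-rigid if and only if $l\le k$. For $2\le l\le k$, the module $R$ has self-extensions, and its dimension vector is an imaginary root when $l$ is even. By Theorem 1.1, it nevertheless belongs to a facet with $3k$ elements, in which it can be flipped.

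## 7. Limits of the approach

Our arguments are local: they describe the complexes near a given face. In Dynkin type, we took the connectedness of the flip graph from [KM]. Outside Dynkin type, it is known for $k=1$ [BMRRT], and we have not proved it for $k\ge2$.

**Conjecture 7.1.** *The flip graph of $\Delta^k(Q)$ is connected for every acyclic quiver $Q$ and every $k$.*

The string vectors of Theorem 1.5 realize the positive part in a vector space of the correct dimension. However, the map is in general only piecewise linear on each simplicial cone. It therefore does not provide a simplicial fan, and it does not extend the polytopal realizations of [PS] to root dependent subword complexes. Finally, we have only treated quivers. Valued quivers would be needed for the crystallographic types that are not simply laced.

## References

[AL] A. Aizenbud, E. Lapid, *A binary operation on irreducible components of Lusztig's nilpotent varieties I: definition and properties*, arXiv:2103.12027.

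[Bé] R. Bédard, *On commutation classes of reduced words in Weyl groups*, European J. Combin. 20 (1999).

[BGS] L. Bossinger, M. Gorsky, J. Simental, *Torus actions on compactified braid varieties and polytopality of subword complexes*, arXiv:2609.12414.

[BIRS] A. Buan, O. Iyama, I. Reiten, J. Scott, *Cluster structures for 2-Calabi–Yau categories and unipotent groups*, Compos. Math. 145 (2009).

[BK] P. Baumann, J. Kamnitzer, *Preprojective algebras and MV polytopes*, Represent. Theory 16 (2012).

[BMRRT] A. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, *Tilting theory and cluster combinatorics*, Adv. Math. 204 (2006).

[Bo] K. Bongartz, *Tilted algebras*, in Lecture Notes in Math. 903, Springer, 1981.

[CB1] W. Crawley-Boevey, *On homomorphisms from a fixed representation to a general representation of a quiver*, Trans. Amer. Math. Soc. 348 (1996).

[CB2] W. Crawley-Boevey, *Preprojective algebras, differential operators and a Conze embedding for deformations of Kleinian singularities*, Comment. Math. Helv. 74 (1999).

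[CB3] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000).

[CLS] C. Ceballos, J.-P. Labbé, C. Stump, *Subword complexes, cluster complexes, and generalized multi-associahedra*, J. Algebraic Combin. 39 (2014).

[DM] H. Derksen, V. Makam, *On non-commutative rank and tensor rank*, arXiv:1606.06701.

[FR] M. Fortin, C. Reutenauer, *Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank*, Sém. Lothar. Combin. 52 (2004).

[Fu] N. Fujita, *Schubert calculus from polyhedral parametrizations of Demazure crystals*, Adv. Math. 397 (2022).

[FZ] S. Fomin, A. Zelevinsky, *Y-systems and generalized associahedra*, Ann. of Math. 158 (2003).

[GLS] C. Geiss, B. Leclerc, J. Schröer, *Kac–Moody groups and cluster algebras*, Adv. Math. 228 (2011).

[Ha] D. Happel, *Triangulated categories in the representation theory of finite-dimensional algebras*, Cambridge University Press, 1988.

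[HU] D. Happel, L. Unger, *Almost complete tilting modules*, Proc. Amer. Math. Soc. 107 (1989).

[Hu] A. Huszar, *Non-commutative rank and semi-stability of quiver representations*, arXiv:2111.00039.

[IQS] G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, *Non-commutative Edmonds' problem and matrix semi-invariants*, Comput. Complexity 26 (2017).

[KM] A. Knutson, E. Miller, *Subword complexes in Coxeter groups*, Adv. Math. 184 (2004).

[KS] M. Kashiwara, Y. Saito, *Geometric construction of crystal bases*, Duke Math. J. 89 (1997).

[Li] Z. Li, *Polytopal realization of double root free subword complexes*, arXiv:2611.18518.

[Lu] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).

[PP] V. Pilaud, M. Pocchiola, *Multitriangulations, pseudotriangulations and primitive sorting networks*, Discrete Comput. Geom. 48 (2012).

[PS] V. Pilaud, C. Stump, *Brick polytopes of spherical subword complexes and generalized associahedra*, Adv. Math. 276 (2015).

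[Ri] C. M. Ringel, *The preprojective algebra of a quiver*, in Algebras and modules II, CMS Conf. Proc. 24, 1998.

[Sa] A. Savage, *Quiver varieties and Demazure modules*, Math. Ann. 335 (2006).

[St] C. Stump, *A new perspective on k-triangulations*, J. Combin. Theory Ser. A 118 (2011).
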